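\documentclass[a4paper,12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\st}{st}

\title[A short proof of EKR for flag complexes]
{A short proof of the EKR property for flag complexes without boundary
up to dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
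\subjclass[2020]{Primary 05E45; Secondary 05D05}
\keywords{Erd\H{o}s-Ko-Rado property, flag complexes, intersecting families}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Olarte, Santos, Spreer
and Stump: in a flag pure simplicial complex without boundary of dimension at
most three, some vertex star is a largest intersecting family of facets.
The proof minimizes the set of vertices in which a largest family intersects.
It rests on one exchange lemma, which also gives the second main result of
those authors, valid in every dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns Erd\H{o}s-Ko-Rado (EKR) theorems for the facets of a
simplicial complex. The question behind it was asked by Kalai.

\begin{conjecture}[Kalai~\cite{Kalai}]
\label{conj:kalai}
If any two members of a family of triangulations of a convex $n$-gon have a
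diagonal in common, then the family is no larger than the set of all
triangulations of a convex $(n-1)$-gon.
\end{conjecture}

Triangulations of a polygon are the facets of a flag sphere, and Olarte,
Santos, Spreer and Stump~\cite{OSSS} proposed that much less structure should
suffice. To state their conjecture, let $\C$ be a finite simplicial complex
with at least one vertex. It is \emph{flag} if every set of pairwise adjacent
vertices is a face, and \emph{pure} if all facets have the same size. A pure
complex is \emph{without boundary} if every face of codimension one lies in
at least two facets. We write $\st(v)$ for the set of \emph{facets} containing
a vertex $v$ and call it the \emph{star} of $v$. A family of facets is
\emph{intersecting} if any two of its members meet, and $\C$ is
\emph{pure-EKR} if no such family is larger than the largest star.

\begin{conjecture}[{\cite[Conjecture~1.2]{OSSS}}]
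\label{conj:flag}
A flag pure complex without boundary is pure-EKR.
\end{conjecture}

We give new proofs of the two main results of~\cite{OSSS}. The first settles
the conjecture in low dimensions, and so applies to flag pseudo-manifolds of
dimension at most three and to generalized cluster complexes of rank at most
four.

\begin{theorem}[{\cite[Theorem~1.7]{OSSS}}]
\label{thm:main}
If $\C$ is flag, pure and without boundary, and $\dim\C\le 3$, then $\C$ is
pure-EKR.
\end{theorem}

The second holds in every dimension. In~\cite{OSSS} the vertices $a$ and $b$
are required to form an edge; we do not need this.

\begin{theorem}[{cf.~\cite[Theorem~1.10]{OSSS}}]
\label{thm:two}
Let $\C$ be flag, pure and without boundary, and let $a,b$ be any vertices.
Every intersecting family $\F\subseteq\st(a)\cup\st(b)$ satisfies
$|\F|\le\max\{|\st(a)|,|\st(b)|\}$.
\end{theorem}

Allowing non-adjacent vertices has the following consequence, which extends
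the inequality of \cite[Proposition~4.5]{OSSS} from stars to all intersecting
families.

\begin{corollary}
\label{cor:half}
In a flag pure complex without boundary, of any dimension, an intersecting
family contains at most half of the facets.
\end{corollary}

The idea of the proof is to take a largest intersecting family together with
a smallest set $K$ of vertices such that any two members meet inside $K$.
In Section~\ref{sec:reduction} we show that every vertex of $K$ then has at
least three neighbors in every member. Up to dimension two, the same argument
already puts the family inside a star. In dimension three, treated in
Section~\ref{sec:three}, it leaves only families of transversals of a complete
$4$-partite graph, and these are counted directly. No result from the
literature is assumed.

\subsection{Relations to previous work}

To our knowledge the only earlier proof of Theorem~\ref{thm:main} is the one
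in~\cite{OSSS}. It fixes a smallest face meeting all members of the family,
classifies the dual pairs of cross-intersecting families that can occur in the
link of an edge, and studies the sectors of the outerlink of that face. It then
treats three intersection types for a triangle and three more cases for a
tetrahedron. The set $K$ replaces these constructions and this case analysis.

The exchange step is not new in itself. Flipping a vertex
(Lemma~\ref{lem:flip}), and trading one of two classes of facets for the flips
of the other, come from \cite[Proposition~2.11 and Lemma~2.13]{OSSS}.
Closest to our Lemma~\ref{lem:exchange} is a lemma of Olarte, Santos and
Spreer \cite[Lemma~2.1]{OSS} on families of arbitrary faces, in which the
vertex is deleted instead of flipped. They use it to reprove the theorem of
Kleitman and Magnanti~\cite{KM}, the analogue of Theorem~\ref{thm:two} for
such families. In \cite[Lemma~3.1(3)]{OSS} they apply it to two vertices of a
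member of the family, as we do in Lemma~\ref{lem:three}. Minimizing the part of
the ground set on which an extremal family depends is also the principle of the
generating set method of Ahlswede and Khachatrian~\cite{AK}. Our contribution
is to run the exchange for facets relative to the single set $K$, and to
observe that minimality of $K$ forces the structure in
Proposition~\ref{prop:partite}. The cyclic shift in the final count is the
classical argument for complete multipartite complexes; for that case see
Berge~\cite{Berge} and Holroyd, Spencer and Talbot~\cite{HST}.

Chv\'atal's conjecture, the EKR statement for families of arbitrary faces, was
recently proved by Chang, Liu and Liu~\cite{CLL}; see also Ellis, Filmus and
Friedgut~\cite{EFF}. It compares a family with the number of all faces through
a vertex, and so does not directly give Theorem~\ref{thm:main}. For recent
partial results on Conjecture~\ref{conj:kalai}, see Leader and Tan~\cite{LT}.

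\subsection{Limits of the method}

We do not prove Conjecture~\ref{conj:flag} beyond dimension three. In
dimension four the exchange step can stop before any rigid structure appears.

\begin{example}
Take the clique complex of the complete $5$-partite graph with parts of size
three, and let $K$ be one of its facets. The facets with at least three
vertices in $K$ meet pairwise inside $K$. No two vertices meet all of them, and
Lemma~\ref{lem:exchange} cannot remove any vertex from $K$. Yet, in contrast
to Proposition~\ref{prop:partite}, only one member lies inside $K$. This is a
limit of the method only: the family has $51$ members and each star has $81$.
\end{example}

\section{An exchange argument in any dimension}
\label{sec:reduction}

From now on $\C$ is flag, pure and without boundary, and all families consist
of facets of $\C$. Two vertices are \emph{adjacent}, or \emph{neighbors}, if
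they form an edge; no vertex is adjacent to itself. We omit the braces around
one-element sets in unions and differences.

\subsection{Flips}

Let $A$ be a facet and $v\in A$. Since $\C$ has no boundary, $A\setminus v$
lies in a second facet. Fix one, and denote it by $A^v$.

\begin{lemma}
\label{lem:flip}
The map $A\mapsto A^v$ is injective on $\st(v)$, and
$A^v\cap B=(A\cap B)\setminus v$ for all $A,B\in\st(v)$.
\end{lemma}

\begin{proof}
Write $A^v=(A\setminus v)\cup u$, where $u\notin A$. The vertices $u$ and $v$
are not adjacent, since otherwise $A\cup u$ would be a face by flagness. Hence
$u\notin B$, which gives the formula. Moreover, $A\setminus v$ is the set of
neighbors of $v$ in $A^v$, so $A^v$ determines $A$.
\end{proof}

\subsection{Kernels}

\begin{definition}
A set of vertices \emph{covers} a family $\F$ if it meets every member of
$\F$. A set $K$ of vertices is a \emph{kernel} of $\F$ if
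$A\cap B\cap K\neq\emptyset$ for all $A,B\in\F$, including $A=B$.
\end{definition}

A family with a kernel is intersecting, and the set of all vertices is a
kernel of every intersecting family.

\begin{lemma}
\label{lem:exchange}
Let $K$ be a kernel of $\F$, let $v\in K$, and let $a,b\in K\setminus v$,
possibly equal. Suppose that $\{a,b\}$ covers $\F\cap\st(v)$. Then there is a
family $\F'$ with kernel $K\setminus v$ and $|\F'|\ge|\F|$. If $\{a,b\}$
covers $\F$, then it also covers $\F'$.
\end{lemma}

\begin{proof}
Call $A,B\in\F$ \emph{partners} if $A\cap B\cap K=\{v\}$. Each of two partners
contains $a$ or $b$, and they share neither. So one contains $a$ but not $b$,
and the other contains $b$ but not $a$. The members having a partner thus
split into two disjoint classes: $\X$, those containing $a$, and $\Y$, those
containing $b$. By symmetry assume $|\X|\ge|\Y|$, and put
\[
  \F'=(\F\setminus\Y)\cup\{A^v : A\in\X\}.
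\]

There are no partners within $\F\setminus\Y$, so $K\setminus v$ is a kernel of
$\F\setminus\Y$. Every member of $\F'$ contains $A\setminus v$ for some
$A\in\F\setminus\Y$, so $K\setminus v$ is a kernel of $\F'$ as well.

If $A\in\X$ has partner $B$, then $A^v\cap B\cap K=\emptyset$ by
Lemma~\ref{lem:flip}, and hence $A^v\notin\F$. As $A\mapsto A^v$ is injective,
$|\F'|=|\F|-|\Y|+|\X|\ge|\F|$. The last assertion holds because all the new
facets contain $a$.
\end{proof}

\subsection{Covers of size two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Start with the kernel consisting of all vertices, and use
Lemma~\ref{lem:exchange} to remove the vertices other than $a$ and $b$ one at a
time. We end with a family of size at least $|\F|$ and kernel $\{a,b\}$. It
cannot have both a member avoiding $a$ and a member avoiding $b$, so it lies in
$\st(a)$ or in $\st(b)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
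Let $\C$ have $N$ facets and let $\F$ be intersecting. The suspension of $\C$,
with new vertices $a$ and $b$, is flag, pure and without boundary. The
$2|\F|$ facets $A\cup a$ and $A\cup b$, for $A\in\F$, form an intersecting
family in it. Both $\st(a)$ and $\st(b)$ have size $N$, so
Theorem~\ref{thm:two} gives $2|\F|\le N$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:two} uses flagness only to find a flip with $u$
not adjacent to $v$. It therefore applies unchanged to complexes with the
\emph{missing edge exchange property} of~\cite{OSSS}, and recovers
\cite[Theorem~2.14]{OSSS}.
\end{remark}

\subsection{Dimension at most two}

Consider all pairs $(\F,K)$ in which $\F$ is an intersecting family of maximum
size and $K$ is a kernel of $\F$. Call such a pair \emph{extremal} if $|K|$ is
smallest possible among them. To prove Theorem~\ref{thm:main} it is enough to
show, for one extremal pair, that some star has at least $|\F|$ facets.

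\begin{lemma}
\label{lem:three}
Let $(\F,K)$ be extremal and let $C\in\F$. Then every $v\in K\setminus C$ has
at least three neighbors in $C\cap K$.
\end{lemma}

\begin{proof}
A member of $\F$ that contains $v$ meets $C\cap K$, necessarily in a neighbor
of $v$. If $v$ had at most two neighbors in the non-empty set $C\cap K$, we
could choose $a,b\in C\cap K$ such that $\{a,b\}$ contains them all. Then
$\{a,b\}$ would cover $\F\cap\st(v)$, and Lemma~\ref{lem:exchange} would give
a family at least as large with a smaller kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\dim\C\le2$]
Let $(\F,K)$ be extremal and let $v\in K$. If some member of $\F$ avoided $v$,
then $v$ and three of its neighbors in that member would form a face of
dimension three. Hence $\F\subseteq\st(v)$.
\end{proof}

\section{The three-dimensional case}
\label{sec:three}

In dimension three, Lemma~\ref{lem:three} is just strong enough to determine
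the graph on $K$.

\begin{proposition}
\label{prop:partite}
Let $\dim\C=3$, let $(\F,K)$ be extremal, and suppose that no set of at most
two vertices covers $\F$. Then $K$ has a partition into parts
$V_1,V_2,V_3,V_4$ such that
\begin{enumerate}
\item no two vertices in the same part are adjacent;
\item every member of $\F$ consists of one vertex from each part;
\item any two vertices in different parts are adjacent.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $A=\{a_1,a_2,a_3,a_4\}\in\F$. Every vertex of $K$ has exactly three
neighbors in $A$. This is clear for vertices of $A$, and for the others it
follows from Lemma~\ref{lem:three}, since no five vertices are pairwise
adjacent. So the sets
\[
  V_i=\{v\in K : v \text{ is adjacent to every vertex of } A\setminus a_i\}
\]
are disjoint and have union $K$.

(1) Two adjacent vertices of $V_i$, together with $A\setminus a_i$, would be
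five pairwise adjacent vertices.

(2) By (1), a member of $\F$ has at most one vertex in each part. Suppose that
$C\in\F$ misses a part, say $V_4$. A vertex of $V_1\cup V_2$ then has at most
two neighbors in $C\cap K$, so it lies in $C$ by Lemma~\ref{lem:three}. Hence
$|V_1\cup V_2|\le2$. On the other hand, for each $B\in\F$ the set $B\cap K$
covers $\F$. It therefore has at least three vertices, which lie in different
parts, and so it meets $V_1\cup V_2$. Thus $V_1\cup V_2$ covers $\F$, contrary
to the hypothesis.

(3) Let $v\in V_i$ and $w\in V_j$ with $i\neq j$. By minimality of $K$, some
$C\in\F$ contains $w$. Now $v$ has three neighbors in $C$, either because
$v\in C$ or by Lemma~\ref{lem:three}. By (1) and (2) these are the three
vertices of $C$ outside $V_i$, and $w$ is one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\dim\C=3$]
Let $(\F,K)$ be extremal. If at most two vertices cover $\F$, we are done by
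Theorem~\ref{thm:two}. Otherwise take the parts $V_i$ of
Proposition~\ref{prop:partite}, numbered so that $V_1$ is smallest, and put
$n_i=|V_i|$. By (3) and flagness, any choice of one vertex from each part is a
facet. So each vertex of $V_1$ lies in at least $n_2n_3n_4$ facets, and it
remains to show that $|\F|\le n_2n_3n_4$.

Label the vertices of $V_i$ by $0,\dots,n_i-1$. By (2), the members of $\F$
become vectors $x=(x_1,x_2,x_3,x_4)$, any two of which agree in some
coordinate. Send $x$ to
\[
  (x_2-x_1,\;x_3-x_1,\;x_4-x_1)\in
  \mathbb Z/n_2\times\mathbb Z/n_3\times\mathbb Z/n_4 .
\]
If $x,y\in\F$ have the same image, then $x_i-y_i\equiv x_1-y_1 \pmod{n_i}$ for
every $i$. Taking an $i$ with $x_i=y_i$, we find that $n_i$ divides $x_1-y_1$.
Since $|x_1-y_1|<n_1\le n_i$, this forces $x_1=y_1$, and then $x=y$. The map is
therefore injective, and $|\F|\le n_2n_3n_4$.
\end{proof}

\end{document}
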